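\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dimA}{\dim_{\mathcal{A}}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Hardy inequalities and the Aikawa dimension]
{Hardy inequalities and the Aikawa dimension:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ihnatsyeva and V\"ah\"akangas that
relates the Hardy inequality in $F^s_{pq}(G)$ to the bound
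$\dimA(\partial G)<n-sp$ for the Aikawa dimension. Both directions come from
averaging over balls and Fubini's theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns Hardy inequalities in the Triebel--Lizorkin spaces
$F^s_{pq}(G)$ when the boundary of $G\subset\R^n$ is `thin'. Thinness is
measured by the Aikawa dimension $\dimA$, which originates in \cite{Aikawa} and
agrees with the Assouad dimension, \cite{LT}. Its role in the first order Hardy
inequality is explained in \cite{KZ,Lehrback}. For Triebel--Lizorkin spaces,
smooth domains are treated in \cite{T99} and certain `fat' boundaries in
\cite{IV1}.

Our purpose is to give an elementary proof of the following result. The
definitions are recalled in \S\ref{s.notation}.

\begin{theorem}\label{t.main}
Let $G\subset\R^n$ be an open set with $\partial G\neq\emptyset$, and let
$1\le p<\infty$ and $0<s<n/p$.
\begin{itemize}
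\item[(A)] If $\dimA(\partial G)<n-sp$ and $1\le q\le\infty$, then
\begin{equation}\label{e.hardy}
\bigg(\int_G\frac{|f(x)|^p}{\dist(x,\partial G)^{sp}}\,dx\bigg)^{1/p}
\lesssim\|f\|_{F^s_{pq}(G)}\qquad\text{for all }f\in F^s_{pq}(G).
\end{equation}
\item[(B)] If $\partial G$ is compact, $|\R^n\setminus G|=0$, and
\eqref{e.hardy} is valid for some $1\le q\le\infty$, then
$\dimA(\partial G)<n-sp$.
\end{itemize}
\end{theorem}

This is the main theorem of Ihnatsyeva and V\"ah\"akangas \cite{IV2}, with a few
hypotheses dropped. In \cite{IV2}, the set $G$ is a domain with compact
boundary, $n\ge2$, $p>1$, and $q<\infty$ in (A). The additional cases need no
separate argument here.

The proof of (A) in \cite{IV2} uses a Whitney decomposition, chains of cubes and
their shadows, and polynomial projections along the chains. To reach $q>p$ it
also uses the porosity of $\partial G$ and a reverse H\"older inequality for
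porous sets, which rests on maximal function estimates. The proof of (B) there
relies on a homogeneity theorem for $F^s_{pq}(\R^n)$ and on Gehring's lemma.

Related inequalities have since been proved in other ways. Lehrb\"ack
\cite{Lehrback} treats the first order case in metric spaces by chains of balls.
Dyda and V\"ah\"akangas \cite{DV} treat energies given by first differences, by
comparing layers of Whitney cubes. Dyda, Ihnatsyeva, Lehrb\"ack, Tuominen and
V\"ah\"akangas \cite{DILTV} obtain Hardy--Sobolev inequalities of order
$0<s\le1$ from the Muckenhoupt properties of distance weights and the two weight
theorems of P\'erez and Wheeden \cite{PW} for Riesz potentials. Both
\cite{Lehrback} and \cite{DILTV} derive the self-improvement of the Aikawa
condition from Gehring's lemma. See also \cite[\S13]{FJ} for the neighbouring
problem of pointwise multipliers.

The proof below needs no decomposition into cubes, no covering theorem, no
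maximal theorem and no theory of weights. For (A), we write $f=\sum_jf_j$, where
$2^{js}|f_j(x)|$ is controlled by the value of one $L^p$ function at \emph{every}
point of $B(x,2^{-j})$. The Aikawa condition is then applied twice, once after
the Cauchy--Schwarz inequality and once after Fubini's theorem. For (B), the
point is that the sublevel sets of a distance function are neighbourhoods of a
set. Because of this, Fubini's theorem yields the level set estimate for which
Gehring's lemma needs a Calder\'on--Zygmund decomposition.

Several ingredients are borrowed. Telescoping local approximations against a
fractional sharp function is classical, \cite{DS}. The summation in (A) is a
form of Schur's test, and it spends the gap between $n-sp$ and
$\dimA(\partial G)$ on a geometric series, as is done in \cite{IV2,Lehrback}.
The test functions in (B) are those of \cite{IV2}; compare \cite{KZ}. The device
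of integrating a level set estimate and absorbing goes back to Gehring
\cite{Gehring}.

In \S\ref{s.application} we note that the same computation gives the Hardy
inequality for John domains, which has a separate proof in \cite{IV2}.

\section{Notation and preliminaries}\label{s.notation}

\subsection*{Basic notation}
We write $B(x,r)$ for an open ball, $Q(x,r)$ for the cube $x+[-r,r]^n$, and
$\fint_S=|S|^{-1}\int_S$ for the mean over a set $S$. The norm of $L^p(\R^n)$ is
$\|\cdot\|_p$. The notation $X\lesssim Y$ means that $X\le CY$, where $C$ may
depend on $n$, the exponents and the set $G$, but not on the function, point or
scale under consideration. Throughout,
\[
\delta(x)=\dist(x,\partial G),\qquad x\in\R^n.
\]

\subsection*{Aikawa dimension}
We use the same definition as \cite{IV2}.

\begin{definition}
Let $E\subset\R^n$ be closed and without interior points. A number
$0<\sigma\le n$ belongs to $\mathcal{A}(E)$ if, for some constant $C$,
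\[
\int_{B(x,r)}\dist(y,E)^{\sigma-n}\,dy\le Cr^\sigma
\qquad\text{for all }x\in E,\ r>0.
\]
The \emph{Aikawa dimension} is $\dimA(E)=\inf\mathcal{A}(E)$.
\end{definition}

The centre of the ball need not lie in the set. That is, for $0<a<n$, we have
$n-a\in\mathcal{A}(\partial G)$ if and only if there is a constant $C_0$ with
\begin{equation}\label{e.aikawa}
\fint_{B(x,r)}\delta^{-a}\le C_0\,r^{-a}\qquad\text{for all }x\in\R^n,\ r>0.
\end{equation}
Indeed, either $\delta\ge r$ on $B(x,r)$, or $B(x,r)\subset B(z,3r)$ for some
$z\in\partial G$.

\subsection*{Function spaces}
As in \cite{IV2}, we define the spaces by local polynomial approximation. Let
$s>0$, $1\le p<\infty$ and $1\le q\le\infty$. Fix an integer $k>s$, and let
$\mathcal{P}$ be the space of polynomials of degree less than $k$. For
$f\in L^1_{\mathrm{loc}}(\R^n)$ put
\[
\mathcal{E}f(x,t)=\inf_{P\in\mathcal{P}}\fint_{Q(x,t)}|f-P|,\qquad
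S_qf(x)=\bigg(\int_0^1\big(t^{-s}\mathcal{E}f(x,t)\big)^q\,\frac{dt}{t}\bigg)^{1/q},
\]
with the supremum over $0<t\le1$ when $q=\infty$. The space $F^s_{pq}(\R^n)$ is
given by the norm
\[
\|f\|_{F^s_{pq}(\R^n)}=\|f\|_p+\|S_qf\|_p.
\]
Other choices of $k>s$, or $L^u$ means with $1\le u\le\min\{p,q\}$, give
equivalent norms, \cite{T89}. The space $F^s_{pq}(G)$ consists of the
restrictions to $G$ of functions in $F^s_{pq}(\R^n)$, and its norm is the
infimum of the norms of all extensions.

We shall use the elementary embeddings
\begin{equation}\label{e.embed}
\|f\|_{F^s_{p\infty}(\R^n)}\lesssim\|f\|_{F^s_{pq}(\R^n)}
\lesssim\|f\|_{F^s_{p1}(\R^n)}.
\end{equation}
To check them, note that $\mathcal{E}f(x,t)\le2^n\mathcal{E}f(x,\tau)$ if
$t\le\tau\le2t$. Using this for $t\le1/2$, and $P=0$ for $t>1/2$, we get
$S_\infty f(x)\lesssim S_qf(x)+\fint_{Q(x,1)}|f|$. This gives the first
inequality. The second then follows from $S_qf\le S_1f+S_\infty f$.

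\section{Proof of Theorem \ref{t.main}}

\subsection*{Averaging operators}
Write $t_j=2^{-j}$ for $j\ge1$. The next lemma contains all that the proof of
(A) needs to know about the function space.

\begin{lemma}\label{l.split}
Let $f\in F^s_{p\infty}(\R^n)$. There are functions $f_j$ and $g\ge0$ such that
$f=\sum_{j\ge1}f_j$ almost everywhere,
$\|g\|_p\le\|f\|_{F^s_{p\infty}(\R^n)}$, and
\begin{equation}\label{e.split}
|f_j(x)|\lesssim t_j^s\,g(y)\qquad\text{whenever }|x-y|<t_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $g(y)=S_\infty f(y)+\fint_{Q(y,1)}|f|$; this function has the stated norm
bound. Since $\mathcal{P}$ is finite dimensional, there is $\phi\in\mathcal{P}$
with $\int_{Q(0,1)}P\phi=P(0)$ for all $P\in\mathcal{P}$. The operators
\[
A_th(x)=\int_{Q(0,1)}h(x+tz)\phi(z)\,dz
\]
fix every $P\in\mathcal{P}$ and satisfy $|A_th(x)|\lesssim\fint_{Q(x,t)}|h|$.
Taking $h=f-f(x)$, we see that $A_tf(x)\to f(x)$ as $t\to0$ at each Lebesgue
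point $x$. Hence $f$ is almost everywhere the sum of
\begin{equation}\label{e.pieces}
f_1=A_{1/2}f,\qquad f_j=A_{t_j}f-A_{2t_j}f\quad(j\ge2).
\end{equation}
Let $|x-y|<t_j$. If $j=1$, then $Q(x,1/2)\subset Q(y,1)$ and \eqref{e.split}
follows. If $j\ge2$, then $Q(x,2t_j)\subset Q(y,3t_j)$ and $3t_j\le1$. In this
case $f_j$ does not change when $f$ is replaced by $f-P$ with
$P\in\mathcal{P}$, so
$|f_j(x)|\lesssim\mathcal{E}f(y,3t_j)\lesssim t_j^sg(y)$.
\end{proof}

\subsection*{Proof of Statement (A)}
If $\dimA(\partial G)<n-sp$, then \eqref{e.aikawa} holds for some $a>sp$. In
view of \eqref{e.embed}, statement (A) follows by applying the next proposition
to the extensions of a given function in $F^s_{pq}(G)$.

\begin{proposition}\label{p.A}
If \eqref{e.aikawa} holds with $a>sp$, then
\[
\int_G|f|^p\,\delta^{-sp}\lesssim\|f\|_{F^s_{p\infty}(\R^n)}^p
\qquad\text{for all }f\in F^s_{p\infty}(\R^n).
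\]
\end{proposition}

\begin{proof}
Take $f_j$ and $g$ from Lemma \ref{l.split}. Fix $x\in G$ with
$f(x)=\sum_jf_j(x)$, and write $B_j=B(x,t_j)$. By \eqref{e.split}, the
Cauchy--Schwarz inequality and \eqref{e.aikawa},
\begin{equation}\label{e.cs}
t_j^{-sp}|f_j(x)|^p\lesssim\bigg(\fint_{B_j}g^{p/2}\bigg)^2
\le\fint_{B_j}\delta^{-a}\,\fint_{B_j}g^p\delta^a
\lesssim t_j^{-a}\fint_{B_j}g^p\delta^a.
\end{equation}
We split the series for $f(x)$ at the scale $\delta(x)$:
\[
\sum_{t_j\le\delta(x)}|f_j(x)|\lesssim\delta(x)^sg(x),\qquad
\bigg(\sum_{t_j>\delta(x)}|f_j(x)|\bigg)^p
\lesssim\sum_{t_j>\delta(x)}\Big(\frac{t_j}{\delta(x)}\Big)^{a-sp}|f_j(x)|^p.
\]
The first bound follows from \eqref{e.split} with $y=x$. The second is H\"older's
inequality, since the numbers $(\delta(x)/t_j)^{(a-sp)/p}$ with $t_j>\delta(x)$
have a bounded sum. Together with \eqref{e.cs}, these bounds give
\[
\frac{|f(x)|^p}{\delta(x)^{sp}}\lesssim g(x)^p
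+\delta(x)^{-a}\sum_{t_j>\delta(x)}\fint_{B(x,t_j)}g(y)^p\delta(y)^a\,dy.
\]
In the last term, $\delta(y)\le\delta(x)+|x-y|<2t_j$. By Fubini's theorem and
\eqref{e.aikawa}, its integral over $x\in G$ is therefore at most
\[
\int_{\R^n}g(y)^p\delta(y)^a\sum_{2t_j>\delta(y)}\fint_{B(y,t_j)}\delta(x)^{-a}\,dx\,dy
\lesssim\int_{\R^n}g(y)^p\sum_{2t_j>\delta(y)}\Big(\frac{\delta(y)}{t_j}\Big)^a\,dy.
\]
The geometric sum on the right is bounded. Thus
$\int_G|f|^p\delta^{-sp}\lesssim\|g\|_p^p$.
\end{proof}

\subsection*{Proof of Statement (B)}
The first proposition below gives \eqref{e.aikawa} with $a=sp$. The second turns
this into the strict inequality $\dimA(\partial G)<n-sp$.

\begin{proposition}
Under the hypotheses of \textup{(B)}, condition \eqref{e.aikawa} holds with
$a=sp$.
\end{proposition}

\begin{proof}
Choose $\varphi\in C_0^\infty(\R^n)$ with $\varphi=1$ on $B(0,1)$. Then
$\|\mathcal{E}\varphi(\cdot,t)\|_p\lesssim\min\{t^k,1\}$, by Taylor's formula
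for $t\le1$ and by taking $P=0$ for $t>1$. Given $x\in\R^n$ and $0<r\le1$, let
$\psi(y)=\varphi((y-x)/r)$. Minkowski's inequality and a change of variables give
\[
\|\psi\|_{F^s_{p1}(\R^n)}
\lesssim r^{n/p}+r^{n/p}\int_0^\infty t^{-s}\min\{(t/r)^k,1\}\,\frac{dt}{t}
\lesssim r^{n/p-s}.
\]
Since $|\R^n\setminus G|=0$, it follows from \eqref{e.hardy} and \eqref{e.embed}
that
\[
\int_{B(x,r)}\delta^{-sp}\le\int_G|\psi|^p\delta^{-sp}\lesssim r^{n-sp}.
\]
In particular, $\delta^{-sp}$ is locally integrable. As $\partial G$ is compact,
we have $\delta(y)\ge|y|/2$ outside a fixed ball. So for $r>1$ we also get
\[
\int_{B(x,r)}\delta^{-sp}\lesssim1+\int_{B(x,r)}|y|^{-sp}\,dy\lesssim r^{n-sp},
\]
by considering $|y|<r$ and $|y|\ge r$ separately and using $sp<n$.
\end{proof}

\begin{proposition}
If \eqref{e.aikawa} holds with $0<a<n$, then $\dimA(\partial G)<n-a$.
\end{proposition}

\begin{proof}
Fix $x\in\partial G$ and $r>0$. Let $\rho$ be the distance to
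$\partial G\cap B(x,2r)$, and put $U_t=\{y:\rho(y)<t\}$. Then $\rho\ge\delta$,
with equality on $B(x,r)$, and $B(x,r)\subset U_r\subset B(x,3r)$.

If $y\in U_{t/2}$, then $B(y,t/2)\subset U_t$. Hence Fubini's theorem and
\eqref{e.aikawa} show that
\[
\int_{U_{t/2}}\rho^{-a}\le\int_{U_t}\fint_{B(z,t/2)}\rho(y)^{-a}\,dy\,dz
\le C_0(t/2)^{-a}|U_t|.
\]
On the rest of $U_t$ we have $\rho^{-a}\le(t/2)^{-a}$. With $C_1=2^a(C_0+1)$, we
conclude that
\begin{equation}\label{e.level}
\int_{U_t}\rho^{-a}\le C_1t^{-a}|U_t|\qquad\text{for all }t>0.
\end{equation}

Fix $0<\varepsilon<\min\{a/(2C_1),n-a\}$, independently of $x$ and $r$. For
$0<\eta<r$ let $\rho_\eta=\max\{\rho,\eta\}$ and
$I_\eta=\int_{U_r}\rho_\eta^{-a-\varepsilon}<\infty$. Multiply \eqref{e.level}
by $\varepsilon t^{-\varepsilon-1}$ and integrate over $\eta<t<r$. By Fubini's
theorem,
\[
\int_{U_r}\rho^{-a}\big(\rho_\eta^{-\varepsilon}-r^{-\varepsilon}\big)
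\le C_1\varepsilon\int_{U_r}\int_{\rho_\eta(y)}^r t^{-a-\varepsilon-1}\,dt\,dy
\le\frac12 I_\eta.
\]
Since $\rho\le\rho_\eta$, the left hand side is at least
$I_\eta-r^{-\varepsilon}\int_{U_r}\rho^{-a}$. Using \eqref{e.level} with $t=r$,
we obtain $I_\eta\le2C_1r^{-a-\varepsilon}|U_r|$. Letting $\eta\to0$ yields
\[
\int_{B(x,r)}\delta^{-a-\varepsilon}\le2C_1r^{-a-\varepsilon}|B(x,3r)|
\lesssim r^{n-a-\varepsilon}.
\]
Thus $n-a-\varepsilon\in\mathcal{A}(\partial G)$.
\end{proof}

This completes the proof of Theorem \ref{t.main}.

\section{An application}\label{s.application}

With ordinary means in place of the operators $A_t$, the proof of (A) gives an
inequality that involves no extension of $f$. We assume that, for some $c>0$,
\begin{equation}\label{e.density}
|G\cap B(x,t)|\ge c\,t^n\qquad\text{for all }x\in G,\ 0<t\le1.
\end{equation}
John domains have this property. In such a domain there are $x_0\in G$ and
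$\beta\ge1$ such that each $x\in G$ is joined to $x_0$ by a curve $\gamma$ in
$G$, parametrized by arc length from $x$, with
$\delta(\gamma(\tau))\ge\tau/\beta$. The set $G\cap B(x,t)$ contains
$B(\gamma(t/2),t/(2\beta))$ if $\gamma$ has length at least $t/2$, and it
contains $B(x_0,\min\{t/2,\delta(x_0)\})$ otherwise.

For John domains and $p>1$, the next result is proved by chaining in
\cite[\S3]{IV2}. That the John condition can be weakened with the help of the
extension results of \cite{Zhou} is pointed out in \cite[\S5]{IV2}.

\begin{theorem}
Let $G$, $p$ and $s$ be as in Theorem \ref{t.main}, with $s<1$. If $G$ satisfies
\eqref{e.density} and $\dimA(\partial G)<n-sp$, then every $f\in L^p(G)$
satisfies
\[
\int_G\frac{|f(x)|^p}{\delta(x)^{sp}}\,dx\lesssim\int_G|f(y)|^p\,dy
+\int_G\int_G\frac{|f(y)-f(z)|^p}{|y-z|^{n+sp}}\,dz\,dy.
\]
\end{theorem}

\begin{proof}
For $x,y\in G$ put
\[
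A_tf(x)=\fint_{G\cap B(x,t)}f,\qquad
g(y)=\bigg(|f(y)|^p+\int_G\frac{|f(y)-f(z)|^p}{|y-z|^{n+sp}}\,dz\bigg)^{1/p},
\]
and let $g=0$ outside $G$. By Jensen's inequality and \eqref{e.density}, we have
$|A_tf(x)-f(y)|\lesssim t^sg(y)$ if $x,y\in G$ and $|x-y|<t\le1$. Hence the
functions \eqref{e.pieces}, whose sum is $f$ almost everywhere in $G$, satisfy
\eqref{e.split} for $x,y\in G$. Averaging over $y\in G\cap B(x,t_j)$ and using
\eqref{e.density}, we get \eqref{e.cs} for $x\in G$. The rest of the proof of
Proposition \ref{p.A} uses \eqref{e.split} only with $y=x$, and it gives
$\int_G|f|^p\delta^{-sp}\lesssim\|g\|_p^p$.
\end{proof}

\end{document}
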